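\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defnword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LP}{\mathcal{L}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\es}{e_{\mathrm{sm}}}
\newcommand{\et}{e_{\mathrm{top}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\numer}{numer}

\title{Realizing rational cohomology rings and Betti numbers by closed manifolds}
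\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $1$-connected rational Poincar\'e duality algebras that are cohomology rings of closed topological or PL manifolds. Apart from the classical condition on the intersection form, there is a single congruence modulo $8$, and it contains no Bernoulli numbers. For smooth manifolds we prove a local-global principle. In all three categories the realization problem is decidable.

We then determine, in every dimension and in each category, which Betti numbers of a closed oriented manifold with odd Euler characteristic can vanish. We also show that a smooth $n$-manifold of nonzero signature has total Betti number at least $2^{\sqrt{w/2}}$, where $w$ is the number of ones in the binary expansion of $n$. By contrast, whenever $4$ divides $n$ there is a PL $n$-manifold of signature one with total Betti number $O(w^{\log_25})$.
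\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are closed, connected and oriented, and Betti numbers are rational. Let $\A$ be a $1$-connected graded commutative $\Q$-algebra with Poincar\'e duality in dimension $n\ge5$. When is $\A$ the cohomology ring of a manifold? Barge \cite{Barge} and Sullivan \cite{Sullivan} showed that it always is if $4\nmid n$. For $n=4K$ they reduced the question to a Diophantine system, whose unknowns are the Pontryagin classes and a fundamental class. We assume $n=4K\ge8$ from now on.

This system has mainly been studied one algebra at a time. Write $\wt(k)$ for the number of ones in the binary expansion of $k$, and $\nu_2(k)$ for its $2$-adic valuation. Continuing work of Su \cite{Su}, Fowler and Su \cite{FS} proved that a smooth realization of $\Q[x]/\langle x^3\rangle$ requires $8\mid n$ and $\wt(n)\le2$. They also proved that the $E_8$ manifold is not rationally smoothable if $\wt(n)>5$. Kennard and Su \cite{KS} reduced the case of $\Q[x]/\langle x^3\rangle$ to one quadratic residue condition and settled it for $n\le512$; they report independent work of Kreck and Zagier.

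Behind these results lies the older problem of deciding which sequences are the Betti numbers of a manifold. It goes back to Bassi, Adem and Hirzebruch; see \cite{Cruz} and \cite[\S7]{LL}. Connected sums of products of spheres realize every sequence allowed by Poincar\'e duality, except those with $n=4K$ and $b_{n/2}$ odd. So the problem is about manifolds of odd Euler characteristic.

\subsection*{Main results}

A \defnword{fundamental class} of $\A$ is a nonzero linear map $\mu:\A^n\to\Q$, extended by zero to the other degrees. It is \defnword{standard} if the form $\mu(ab)$ on $\A^{n/2}$ is a sum of copies of $\langle1\rangle$ and $\langle-1\rangle$. The signature of this form is $\sigma(\A,\mu)$. The fundamental class of a manifold is standard, because its intersection form is unimodular over $\Z$.

Our results are expressed through the Artin--Hasse exponential
\[
E(t)=\exp\Bigl(t+\frac{t^2}{2}+\frac{t^4}{4}+\frac{t^8}{8}+\cdots\Bigr)\in\Z_{(2)}[[t]]
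\]
and the two functions
\[
\es(k)=2^{\wt(k)-1},\qquad
\et(k)=\begin{cases}
2^{\wt(k)-1}&\text{if }\wt(k)\le3,\\
4&\text{if }4\le\wt(k)\le\nu_2(k)+3,\\
0&\text{otherwise.}
\end{cases}
\]
In Section~\ref{sec:top} we answer the realization question for topological manifolds.

\begin{maintheorem}\label{thm:top}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\A$ is the rational cohomology ring of a topological manifold.
\item $\A$ is the rational cohomology ring of a simply connected PL manifold.
\item There are a standard fundamental class $\mu$ and a finite list of classes $u_i\in\A^{4k_i}$ with $k_i>0$ such that $\mu$ takes values in $\Z_{(2)}$ on all monomials in the $u_i$, and
\[
\mu\Bigl(\prod_iE(u_i)^{\et(k_i)}\Bigr)\equiv\sigma(\A,\mu)\pmod 8 .
\]
The list may be empty and may have repetitions.
\end{enumerate}
\end{maintheorem}

For example, we will deduce that $\Q[x]/\langle x^5\rangle$, with $|x|=d$ even, belongs to a topological manifold exactly when $\wt(d)\le\nu_2(d)+1$.

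For smooth manifolds odd primes do matter. Section~\ref{sec:smooth} shows that they can be examined one at a time.

\begin{maintheorem}\label{thm:local}
Let $\mu$ be a standard fundamental class of $\A$. Then $\A$ is the rational cohomology ring of a smooth manifold if and only if $(\A,\mu)$ has an $\ell$-adic solution of the Barge--Sullivan system for $\ell=2$ and for each prime $\ell$ dividing $(2^{2K-1}-1)\numer(B_{2K}/4K)$.

In each of the smooth, PL and topological categories, there is an algorithm which decides from the multiplication table of $\A$ whether $\A$ is realized.
\end{maintheorem}

The term $\ell$-adic solution is defined in Section~\ref{sec:smooth}. In both theorems the manifold can be found in any prescribed simply connected rational homotopy type with cohomology $\A$.

Section~\ref{sec:betti} treats Betti numbers. A polynomial
\begin{equation}\label{eq:P}
P(t)=\prod_i\bigl(1+t^{4k_i}+t^{8k_i}+\cdots+t^{4k_ir_i}\bigr)
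\end{equation}
is \defnword{smoothly admissible} if every $r_i$ is a positive multiple of $\es(k_i)$. It is \defnword{topologically admissible} if every $r_i$ is a positive multiple of $\et(k_i)$; in particular $\et(k_i)\ne0$.

\begin{maintheorem}\label{thm:betti}
Let $b_0,\dots,b_n$ be nonnegative integers with $b_0=1$, $b_j=b_{n-j}$, and $b_{n/2}$ odd.
\begin{enumerate}[\upshape(i)]
\item If they are the Betti numbers of a smooth (respectively, topological) manifold, then there is a smoothly (respectively, topologically) admissible $P$ of degree $n$ such that $b_j\neq0$ whenever $t^j$ occurs in $P$.
\item Conversely, suppose $P$ has degree $n$ and $\sum b_jt^j-P(t)$ has nonnegative coefficients. If $P$ is topologically admissible, the $b_j$ are the Betti numbers of a PL manifold. If $P$ is smoothly admissible and $b_{n/2}$ exceeds a constant depending only on $n$, they are the Betti numbers of a smooth manifold.
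\end{enumerate}
\end{maintheorem}

Thus a symmetric set of degrees containing $0$ and $n/2$ is the support of the cohomology of a manifold with odd Euler characteristic if and only if it contains the exponents of an admissible polynomial of degree $n$. This solves the Betti number problem once the nonzero Betti numbers in degrees $0<j<n$ are large enough. The restriction of Fowler and Su on rational projective planes is the case of the set $\{0,n/2,n\}$.

Finally, Section~\ref{sec:size} asks how small the Betti numbers can be. Let $b(M)$ be their sum, and put $b'(M)=b(M)-b_{n/2}(M)$.

\begin{maintheorem}\label{thm:size}
\begin{enumerate}[\upshape(i)]
\item A smooth $n$-manifold $M$ of nonzero signature satisfies $\wt(n)\le2(\log_2b(M))^2$. If the signature is odd, then $\wt(n)\le(1+\log_2b'(M))^2$.
\item For every $a\ge2$ there is a smooth manifold $M^n$ of odd signature with $\wt(n)=a^2$ and $b'(M)\le4^a$. For every $n=4K$ there is one with $b'(M)\le n^{C/\log\log n}$, where $C$ is an absolute constant.
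\item For every $n=4K$ there is a PL manifold $M^n$ of signature $1$ with $b(M)\le2\wt(n)^{\log_25}+1$.
\end{enumerate}
\end{maintheorem}

By (ii), the quadratic growth in the second bound of (i) is optimal. For almost all $n=4K$ we have $\wt(n)\sim\frac12\log_2n$. In these dimensions the total Betti number of a smooth manifold of nonzero signature exceeds every fixed power of $\log n$, while that of the PL manifolds in (iii) is $O((\log n)^{2.33})$.

We do not control the middle Betti number of our smooth examples, which depends on common factors and quadratic characters of Bernoulli numerators. In particular, we do not decide whether smooth rational projective planes exist in infinitely many dimensions.

The main tool is a product formula for the Hirzebruch class at the prime $2$, proved in Section~\ref{sec:L}. It refines the valuation computation in \cite{FS}. Its topological form rests on the work of Madsen and Milgram \cite{MM75,MM}, who determined the $2$-local homology of $B\mathrm{STOP}$ modulo torsion as an algebra. The condition $\wt(k)\le\nu_2(k)+3$ already appears in their answer. The use of Witt vectors in the cohomology of classifying spaces is classical \cite{Husemoller}. The Appendix proves a congruence between coefficients of the $\LP$-polynomials.

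\section{The $\LP$-class at the prime $2$}\label{sec:L}

Put $R=\Z_{(2)}$, and let $F^*(X)=H^*(X;R)/\mathrm{torsion}$, regarded as a subring of $H^*(X;\Q)$. The spaces $B\SO$, $B\mathrm{SPL}$ and $B\mathrm{STOP}$ are rationally equivalent, so
\[
F^*(B\mathrm{STOP})\subseteq F^*(B\mathrm{SPL})\subseteq F^*(B\SO)=R[p_1,p_2,\dots].
\]
Let $\LP=1+\LP_1+\LP_2+\cdots$ be the total Hirzebruch class.

Write $w_l(x_0,\dots,x_l)=\sum_{i=0}^l2^ix_i^{2^{l-i}}$ for the Witt polynomials. If $x_i$ has degree $2^id$, then the component of $\log\prod_iE(x_i)$ in degree $2^ld$ is $2^{-l}w_l(x_0,\dots,x_l)$. We use Dwork's lemma \cite[\S17]{Hazewinkel} in the following form.

\begin{lemma}[Dwork]\label{lem:dwork}
Let $B$ be a torsion-free commutative $R$-algebra with an endomorphism $\phi$ such that $\phi(b)\equiv b^2 \pmod 2$ for all $b$. Given $g_0,g_1,\ldots\in B$, the equations $w_l(x_0,\dots,x_l)=g_l$ have a solution in $B$ if and only if $g_l\equiv\phi(g_{l-1})\pmod{2^l}$ for all $l\ge1$.
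\end{lemma}

\begin{proposition}\label{prop:smoothL}
There are classes $z_k$ of degree $4k$ such that
\[
F^*(B\SO)=R[z_1,z_2,\dots]\qquad\text{and}\qquad \LP=\prod_{k\ge1}E(z_k)^{\es(k)}.
\]
\end{proposition}

\begin{proof}
Write $1+p_1+p_2+\cdots=\prod(1+t_i)$ and $N_k=\sum t_i^k$. Let $s_k$ be the coefficient of $p_k$ in $\LP_k$. Since $\LP$ is multiplicative,
\[
\log\LP=\sum_{k\ge1}(-1)^{k-1}s_kN_k/k .
\]
By Lemma~\ref{lem:coeff} in the Appendix, $s_k=2^{\wt(k)-1}c_k$, where $c_k$ is a unit of $R$ and $c_{2k}\equiv c_k\pmod{2^{\nu_2(k)+1}}$.

Fix an odd $j$. The function $\es$ is constant on the numbers $k=2^lj$. In these degrees the desired formula therefore says
\[
w_l(z_j,z_{2j},\dots,z_{2^lj})=g_l,\qquad\text{where } g_l=(-1)^{k-1}c_kN_k/j,\quad k=2^lj .
\]
The substitution $\phi(t_i)=t_i^2$ is an endomorphism of $R[p_1,p_2,\dots]$ as in Lemma~\ref{lem:dwork}, and $\phi(N_k)=N_{2k}$. The congruence for $c_k$ gives $g_l\equiv\phi(g_{l-1})\pmod{2^l}$. (The sign changes only for $l=1$, where the modulus is $2$.) Hence the $z_k$ are integral. They generate, because $z_k=c_kp_k$ modulo decomposables.
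\end{proof}

For the other categories we quote three results.

\begin{enumerate}[(F1)]
\item (Sullivan; Morgan--Sullivan \cite{MS}, \cite{MM}.) The space $G/\TOP$ is $2$-locally a product of Eilenberg--Mac\,Lane spaces. The ring $F^*(G/\TOP)$ is polynomial, with one generator in each degree $4k$, and the components of $(\LP-1)/8$ pull back to such generators. The map $G/\PL\to G/\TOP$ is an equivalence on $4$-connected covers.
\item (Madsen--Milgram \cite{MM75}, \cite[Chapter~10]{MM}.) The Whitney sum map $B\SO\times G/\TOP\to B\mathrm{STOP}$ is surjective on $H_*(-;R)/\mathrm{torsion}$. Dually, a rational class lies in $F^*(B\mathrm{STOP})$ if its pullback lies in $F^*(B\SO\times G/\TOP)$.
\item (Browder--Liulevicius--Peterson \cite{BLP}; see \cite{MM}.) The spectra $M\SO$ and $M\mathrm{SPL}$ are $2$-locally generalized Eilenberg--Mac\,Lane spectra. Hence the characteristic numbers of smooth $n$-manifolds span $\operatorname{Hom}(F^n(B\SO),R)$ over $R$, and those of PL $n$-manifolds span $\operatorname{Hom}(F^n(B\mathrm{SPL}),R)$.
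\end{enumerate}

\begin{proposition}\label{prop:topL}
There are classes $y_k$ of degree $4k$ such that $F^*(B\mathrm{STOP})=F^*(B\mathrm{SPL})=R[y_1,y_2,\dots]$ and
\begin{equation}\label{eq:topL}
\LP=\prod_{\et(k)\ne0}E(y_k)^{\et(k)}\prod_{\et(k)=0}\exp(8y_k).
\end{equation}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:topL} defines the $y_k$ recursively, and they are polynomial generators of the rational cohomology because $s_k\ne0$. By (F1), the components $\kappa_k$ of $\frac18\log\LP$ on $G/\TOP$ are polynomial generators of $F^*(G/\TOP)$. So $F^*(B\SO\times G/\TOP)=R[z_k,\kappa_k:k\ge1]$, and the Whitney sum map pulls $\log\LP$ back to $\log\LP+8\sum\kappa_k$.

We compute the pullbacks of the $y_k$. Fix an odd $j$ and put $a=\wt(j)$ and $c=\max(0,a-3)$. Abbreviate $y_{2^lj}$, $z_{2^lj}$, $\kappa_{2^lj}$ to $\bar y_l$, $\bar z_l$, $\bar\kappa_l$. By definition, $\et(2^lj)$ is $0$ for $l<c$ and is $2^{a-1-c}$ for $l\ge c$. Comparing the logarithms in Proposition~\ref{prop:smoothL} and \eqref{eq:topL} gives
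\begin{align}
\bar y_l&=\bar\kappa_l+2^{c-1-l}w_l(\bar z)&&(l<c),\label{eq:low}\\
w_i(\bar y_c,\dots,\bar y_{c+i})&=w_{c+i}(\bar z)+2^{\,i+c+4-a}\,\bar\kappa_{c+i}&&(i\ge0).\label{eq:high}
\end{align}
The right side of \eqref{eq:low} is integral. Let $\phi$ square each of the variables $z_k,\kappa_k$. Since $c+4-a\ge1$, the right sides of \eqref{eq:high} satisfy the congruences of Lemma~\ref{lem:dwork}. So every $y_k$ has an integral pullback, and (F2) gives $R[y_1,y_2,\dots]\subseteq F^*(B\mathrm{STOP})$.

Let $Y$ be the $4$-connected cover of $G/\TOP$. By (F1), the map $B\SO\times Y\to B\mathrm{STOP}$ lifts to $B\mathrm{SPL}$, and $F^*(B\SO\times Y)$ is obtained from $R[z_k,\kappa_k]$ by setting $\kappa_1=0$. We claim that the images of the $y_k$ in this ring are algebraically independent modulo $2$.

To see this, set $\kappa_k=0$ for all $k$ with $\et(k)\ne0$, which includes $k=1$. Then \eqref{eq:high} gives
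\[
w_i(\bar y_c,\dots,\bar y_{c+i})\equiv w_i(\bar z_0^{2^c},\dots,\bar z_i^{2^c})\pmod{2^{i+1}} .
\]
By induction on $i$, we get $\bar y_{c+i}\equiv\bar z_i^{2^c}\pmod 2$. By \eqref{eq:low}, each remaining $y_k$ is the variable $\kappa_k$ plus a polynomial in the $z$'s. This proves the claim.

Suppose now that $f\in F^*(B\mathrm{SPL})$ does not lie in $R[y_1,y_2,\dots]$. For some $m\ge1$, the class $2^mf$ lies in $R[y_1,y_2,\dots]$ and is nonzero modulo $2$. Its pullback to $B\SO\times Y$ is divisible by $2$, which contradicts the claim.
\end{proof}

Two lemmas allow us to prescribe the $\LP$-class.

\begin{lemma}\label{lem:sum}
Let $\mathcal O$ be a graded commutative $R$-algebra and let $u_i\in\mathcal O^{4k_i}$, $k_i>0$, be a finite list of classes. There is a graded $R$-algebra homomorphism $h:F^*(B\mathrm{SPL})\to\mathcal O$ with $h(\LP)=\prod_iE(u_i)^{\et(k_i)}$. The same holds with $B\SO$ and $\es$.
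\end{lemma}

\begin{proof}
Discard the $u_i$ with $\et(k_i)=0$. Let $h_i$ send $y_{k_i}$ to $u_i$ and the other generators to $0$, so that $h_i(\LP)=E(u_i)^{\et(k_i)}$. The Whitney sum gives $F^*(B\mathrm{SPL})$ a coproduct with $\LP\mapsto\LP\otimes\LP$. Take for $h$ the iterated coproduct followed by the product of the $h_i$. The smooth case is identical.
\end{proof}

\begin{lemma}\label{lem:hensel}
Let $e$ be a power of $2$ and let $r\ge0$ be a multiple of $e$. For some integer $m\ge0$, the coefficient of $t^r$ in $E(t)^{em}$ is congruent to $1$ modulo $8$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $J$ be the largest power of $2$ with $J\le r$. Then $e\mid J$, so there is an $m_0$ for which $t^{r-J}$ has an odd coefficient in $E(t)^{em_0}$. Modulo $t^{2J}$,
\[
E(t)^{Js}\equiv(1+st^J)\exp(2s\,v(t))
\]
for a polynomial $v\in t\Z[t]$ independent of $s$. Moreover $\exp(2x)\in1+2R[[x]]$. The coefficient $f(s)$ of $t^r$ in $E(t)^{em_0+Js}$ is therefore a polynomial in $s$, and $f(s)-f(0)-s\in2R[s]$. It follows that $f(s)-f(s')$ is a unit multiple of $s-s'$. So $f$ permutes the residues modulo $8$, and we can choose $s\ge0$ with $f(s)\equiv1$.
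\end{proof}

\section{Topological and PL realization}\label{sec:top}

Let $\Omega^{\SO}$ and $\Omega^{\PL}$ be the lattices in $\operatorname{Hom}(H^n(B\SO;\Q),\Q)$ formed by the Pontryagin numbers of smooth and of PL bordism classes. We write $\Omega$ for the lattice of the category under discussion. A choice of Pontryagin classes in $\A$ is the same as a graded ring homomorphism $h:\Q[p_1,p_2,\dots]\to\A$.

Every $\A$ is the cohomology of a simply connected rational space \cite{Sullivan}. Fix such a space $X$.

\begin{theorem}[Barge \cite{Barge}, Sullivan \cite{Sullivan}]\label{thm:BS}
Work in the smooth or the PL category. Suppose that $\mu$ is standard, $\mu h\in\Omega$, and $\mu h(\LP)=\sigma(\A,\mu)$. Then there are a simply connected manifold $M$ and a rational equivalence $M\to X$ carrying $[M]$ to $\mu$.
\end{theorem}

The smooth case is stated in this form in \cite[Theorem~2.1]{Su}, where it is also noted that the theorem holds for PL manifolds. We recall why. Let $B$ be the homotopy pullback of $X\to B\mathrm{SPL}_\Q\leftarrow B\mathrm{SPL}$, the first map being given by $h$. The fibre of $B\mathrm{SPL}\to B\mathrm{SPL}_\Q$ has torsion reduced homology, and the pair $(B\mathrm{SPL}_\Q,X)$ has uniquely divisible homology. So $H_*(B\mathrm{SPL},B;\Z)$ is uniquely divisible.

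The map of Thom spectra over $B\to B\mathrm{SPL}$ thus has a rational cofibre, and forms a homotopy cartesian square with its rationalization. Hence $\mu$ and a bordism class with Pontryagin numbers $\mu h$ lift to a normal map $M\to B$. Its rational surgery obstruction is the difference, in the Witt group of $\Q$, of two standard forms of equal signature. It therefore vanishes.

The next lemma removes all but finitely many primes from the problem.

\begin{lemma}\label{lem:clear}
Work in the smooth or the PL category. Let $W$ be an $n$-manifold of signature $s\ne0$ whose rational Pontryagin classes vanish below the top degree. Suppose that $\mu$ is standard, and that for every prime $\ell\mid s$,
\begin{equation}\label{eq:open}
\mu h\in\Omega\otimes\Z_\ell\qquad\text{and}\qquad\mu h(\LP)-\sigma(\A,\mu)\in s\Z_\ell .
\end{equation}
Then $X$ is rationally equivalent to a simply connected manifold.
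\end{lemma}

\begin{proof}
The order of $\mu h$ in $(\Omega\otimes\Q)/\Omega$ is prime to $s$. Choose a positive multiple $N$ of this order with $N\equiv1\pmod s$, and put $h'(p_k)=N^kh(p_k)$. Then $\mu h'=N^K\mu h$ lies in $\Omega$, and $\sigma(\A,\mu)-\mu h'(\LP)=as$ for an integer $a$.

Now add to $h'(p_K)$ the top class on which $\mu$ takes the value $a\,p_K[W]$. This adds the Pontryagin numbers of $a[W]$ to $\mu h'$, after which Theorem~\ref{thm:BS} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Clearly (ii) implies (i). Suppose $\A=H^*(M;\Q)$ for a topological manifold $M$. Let $\mu=[M]$ and $u_k=y_k(M)$ for $k\le K$. By Proposition~\ref{prop:topL}, all monomials in the $u_k$ take values in $R$. Since $\exp(8t)\in1+8R[[t]]$, the signature theorem and \eqref{eq:topL} give the congruence in (iii).

Now assume (iii), and let $\mathcal O\subset\A$ be the $R$-algebra generated by the $u_i$. Take $h$ from Lemma~\ref{lem:sum} and extend it over $\Q$. Then $\mu h$ maps $F^n(B\mathrm{SPL})$ into $R$, so $\mu h\in\Omega^{\PL}\otimes R$ by (F3). Also $\mu h(\LP)\equiv\sigma(\A,\mu)\pmod8$. Apply Lemma~\ref{lem:clear} with $W$ the Milnor $E_8$ manifold. This is a PL manifold of signature $8$ which is parallelizable away from a point.
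\end{proof}

\section{A local-global principle for smooth realization}\label{sec:smooth}

Fix a standard $\mu$, with form $q$ and signature $\sigma$. An \defnword{$\ell$-adic solution} for $(\A,\mu)$ consists of $\lambda\in\Q_\ell^\times$ and a graded ring homomorphism $h:\Q[p_1,p_2,\dots]\to\A\otimes\Q_\ell$ such that
\[
\lambda q\cong q\ \text{ over }\Q_\ell,\qquad
\lambda\mu h\in\Omega^{\SO}\otimes\Z_\ell,\qquad
\lambda\mu h(\LP)=\sigma .
\]

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose $M$ realizes $\A$. Orient it so that $[M]=\lambda\mu$ with $\lambda>0$. The forms $q$ and $\lambda q$ are standard with the same signature, hence isometric. So $\lambda$ and the Pontryagin classes of $M$ give a solution at every prime.

For the converse, recall from Milnor--Kervaire \cite{MK} and Adams \cite{Adams} that there is a smooth almost parallelizable $n$-manifold $W$ whose signature $s$ is a power of $2$ times $(2^{2K-1}-1)\numer(|B_{2K}|/4K)$. By hypothesis there is a solution $(\lambda_\ell,h_\ell)$ for each $\ell\mid s$. After changing the sign of $\mu$, we may assume $\sigma\ge0$.

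Put $d=\gcd(\sigma,4)$. We claim that $\lambda_\ell$ is a sum of $d$ squares in $\Q_\ell$. The form $q$ is the sum of $\sigma$ copies of $\langle1\rangle$ and a hyperbolic form. By Witt cancellation, $\sigma\langle\lambda_\ell\rangle\cong\sigma\langle1\rangle$. There are three cases.
\begin{itemize}
\item If $\sigma$ is odd, comparing discriminants shows that $\lambda_\ell$ is a square.
\item If $\sigma\equiv2\pmod4$, comparing Hasse invariants shows that the Hilbert symbol $(\lambda_\ell,-1)$ is trivial. So $\lambda_\ell$ is a sum of two squares.
\item If $4\mid\sigma$, the claim holds because every element of $\Q_\ell$ is a sum of four squares.
\end{itemize}

Write $\lambda_\ell=a_{1,\ell}^2+\cdots+a_{d,\ell}^2$. By weak approximation, choose rational numbers $a_i$ close to $a_{i,\ell}$, and rational classes $h(p_k)$ close to $h_\ell(p_k)$, for all $\ell\mid s$ at once. Put $\lambda=\sum a_i^2>0$. The norm forms of $\Q$, of $\Q(i)$ and of the quaternions are multiplicative, so $d\langle\lambda\rangle\cong d\langle1\rangle$ over $\Q$. As $d\mid\sigma$, the class $\lambda\mu$ is standard with signature $\sigma$.

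The conditions \eqref{eq:open} are $\ell$-adically open. They therefore hold for $\lambda\mu$ and $h$ if the approximations are close enough. Lemma~\ref{lem:clear} now gives a smooth realization.

It remains to describe the algorithm. We first decide whether a standard class exists. Take any fundamental class, with form $q$, and let $q_0$ be the standard form of the same rank and signature. We must decide whether $\lambda q\cong q_0$ for some $\lambda\in\Q^\times$.

In odd rank the discriminants determine $\lambda$ up to squares, and we apply the Hasse--Minkowski theorem. In even rank the discriminants must agree. If they do, then $q\cong q_0$ over $\mathbb R$, and over $\Q_\ell$ for all $\ell$ outside an explicit finite set. Ono \cite{Ono} proved that rational forms which are similar over every completion are similar over $\Q$, so only these finitely many primes need testing. If $\lambda$ exists, we find it by search.

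Next, the lattice $\Omega^{\SO}$ is computable by the Hattori--Stong theorem \cite{Stong}. The existence of an $\ell$-adic solution is thus an explicit first-order sentence about the valued field $\Q_\ell$. Such sentences are decidable, by Ax--Kochen \cite{AK} and Ershov. Only finitely many primes have to be examined, so the smooth case is decidable.

The argument above applies verbatim to PL manifolds, with $\Omega^{\PL}$ in place of $\Omega^{\SO}$ and $W$ the $E_8$ manifold. Only $\ell=2$ occurs. By (F3) and Proposition~\ref{prop:topL}, $\Omega^{\PL}\otimes\Z_2$ consists of the functionals that are integral on monomials in the $y_k$. The $y_k$ are computable from \eqref{eq:topL}, so the PL case is decidable. By Theorem~\ref{thm:top}, the topological case has the same answer.
\end{proof}

\section{Manifolds with prescribed Betti numbers}\label{sec:betti}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
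(i) Let $M$ be a topological manifold with $b_{n/2}$ odd, so that its signature is odd. We have $E(t)^2\equiv E(t^2)\pmod2$. Proposition~\ref{prop:topL} therefore gives
\[
\LP\equiv\prod_{\et(k)\neq0}E\bigl(y_k^{\et(k)}\bigr)\pmod{2R[[y_1,y_2,\dots]]}.
\]
Hence some monomial $\prod_iy_{k_i}^{r_i}$ of degree $n$, with each $r_i$ a positive multiple of $\et(k_i)$, has an odd value on $[M]$. Every divisor of this monomial is nonzero in $H^*(M;\Q)$. The degrees of these divisors are the exponents of the polynomial \eqref{eq:P}. For smooth $M$, use Proposition~\ref{prop:smoothL} in the same way.

(ii) Given $P$, consider the algebra
\[
\A_P=\bigotimes_i\Q[x_i]/\langle x_i^{r_i+1}\rangle,\qquad|x_i|=4k_i,\qquad\mu\Bigl(\prod_ix_i^{r_i}\Bigr)=1 .
\]
Its Poincar\'e polynomial is $P$. The intersection form pairs each monomial of degree $n/2$ with its complement, and at most one monomial is its own complement. So $\mu$ is standard. Its signature is $1$ if the middle rank is odd and $0$ otherwise.

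We can enlarge such an algebra by a class $a$ of degree $n/2$ with $\mu(a^2)=\pm1$ which annihilates all the old classes of positive degree. This adds $\langle\pm1\rangle$ to the form. Doing this at most once, we obtain an algebra $\A$ of signature $1$. Its middle rank is the least odd number not less than the middle coefficient of $P$, so it is at most $b_{n/2}$.

Let $e$ be $\et$ or $\es$, according to the hypothesis. By Lemma~\ref{lem:hensel}, choose $m_i$ so that the coefficient of $t^{r_i}$ in $E(t)^{e(k_i)m_i}$ is $1$ modulo $8$. Form the list in which $x_i$ is repeated $m_i$ times. All its monomials have integer values, and
\[
\mu\Bigl(\prod_iE(x_i)^{e(k_i)m_i}\Bigr)\equiv1\pmod8 .
\]
In the topological case, Theorem~\ref{thm:top} now realizes $\A$ by a PL manifold of signature $1$.

In the smooth case, Lemma~\ref{lem:sum} and (F3) give an $h$ with $\mu h\in\Omega^{\SO}\otimes R$ and $\mu h(\LP)$ odd. Multiply each $h(p_k)$ by $N^k$, for a suitable odd $N$, so that $\mu h\in\Omega^{\SO}$. Then $\sigma=\mu h(\LP)$ is an odd integer. Adjoin $|\sigma-1|$ further middle classes to $\A$ to make its signature equal to $\sigma$, and apply Theorem~\ref{thm:BS}. There are finitely many admissible $P$ of degree $n$, so the middle Betti number of the resulting manifold is bounded in terms of $n$.

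In both cases, connected sums with products $S^j\times S^{n-j}$ raise the Betti numbers to the prescribed values.
\end{proof}

\begin{example}
Take $n=28$. The factors available in \eqref{eq:P} have $k_i\in\{1,2,4\}$ or $(k_i,r_i)=(3,2)$. Every admissible product of degree $28$ contains $t^4$ and $t^{12}$, and $(1+t^4)(1+t^{12}+t^{24})$ is admissible. So a $28$-manifold of odd Euler characteristic has $b_4\ne0$ and $b_{12}\neq0$. There is a smooth one with $b_j=0$ for all other $j$ in the range $0<j<14$.
\end{example}

\begin{corollary}
Let $d>0$ be even. The algebra $\Q[x]/\langle x^5\rangle$ with $|x|=d$ is realized by a topological manifold if and only if $\wt(d)\le\nu_2(d)+1$. A smooth realization requires $\wt(d)\le3$.
\end{corollary}

\begin{proof}
Suppose the algebra is realized, and consider a factor, with parameters $k$ and $r$, of the polynomial given by Theorem~\ref{thm:betti}(i). If $4k=3d$, then $r=1$ and $k$ is a power of $2$, which is impossible. If $4k$ is $2d$ or $4d$, then $r\le2$, so $\wt(d)\le2$ and both inequalities hold. If $4k=d$, then $r\le4$. In the topological case $\et(k)\neq0$, which says that $\wt(d)\le\nu_2(d)+1$. In the smooth case $\es(k)\le4$, which says that $\wt(d)\le3$.

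Conversely, assume $\wt(d)\le\nu_2(d)+1$ and put $\mu(x^4)=1$. If $4\mid d$, then $\et(d/4)$ is nonzero and divides $4$; let $u=x$. Otherwise $\wt(d)\le2$, so $\et(d/2)$ divides $2$; let $u=x^2$. By Lemma~\ref{lem:hensel}, a list of copies of $u$ satisfies Theorem~\ref{thm:top}(iii).
\end{proof}

The two inequalities first differ at $d=120$, that is, in dimension $480$.

\section{Manifolds with small Betti numbers}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:size}\textup{(i)}]
Write $b=b(M)$, $b'=b'(M)$ and $\sigma=\sigma(M)$. By the signature theorem and Proposition~\ref{prop:smoothL}, there is a monomial $\prod_{k\in I}z_k^{r_k}$, with all $r_k>0$, which is nonzero in $H^n(M;\Q)$ and whose coefficient in $\LP$ has valuation at most $\nu_2(\sigma)$.

Differentiating $E(t)^e$ shows that its coefficient of $t^r$ has valuation at least $\nu_2(e)-\nu_2(r)$. All these coefficients lie in $R$, so for each $k\in I$,
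\[
\wt(k)\le1+\nu_2(r_k)+\nu_2(\sigma).
\]
The classes $1,z_k,\dots,z_k^{r_k}$ are nonzero and at most one has degree $n/2$. Hence $r_k\le b'$. Also $|\sigma|\le b-b'$, so $r_k|\sigma|\le b^2/4$. For $k\in I$ we conclude that
\begin{equation}\label{eq:wtk}
\wt(k)\le2\log_2b-1,\qquad\text{and}\qquad\wt(k)\le1+\log_2b'\ \text{ if $\sigma$ is odd.}
\end{equation}

Among all monomials in the $z_k$, $k\in I$, that are nonzero in $H^n(M;\Q)$, choose $z^m=\prod z_k^{m_k}$ with $m$ lexicographically largest. Its divisors are linearly independent, by a standard argument. Indeed, take a nontrivial homogeneous relation among them, and let $z^c$ be the lexicographically smallest monomial that occurs. Multiply the relation by $z^{m-c}$. Every other term vanishes by the maximality of $m$, so $z^m=0$, a contradiction.

At most half of the divisors have degree $n/2$, as one sees by varying a single exponent with $m_k\ge1$. Therefore $\prod(m_k+1)\le\min(b,2b')$. Now $K=\sum m_kk$. The function $\wt$ is subadditive and submultiplicative, and $\wt(m_k)\le\log_2(m_k+1)$. So
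\[
\wt(n)\le\sum_{k\in I}\wt(m_k)\wt(k)\le\log_2\min(b,2b')\cdot\max_{k\in I}\wt(k).
\]
Together with \eqref{eq:wtk}, this gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}\textup{(ii)}]
By Theorem~\ref{thm:betti}(ii), a smoothly admissible $P$ of degree $n$ yields a smooth $n$-manifold of odd signature with $b'(M)\le P(1)$. For the first assertion, use the single factor with
\[
k=1+2^a+2^{2a}+\cdots+2^{(a-1)a},\qquad r=2^{a-1}(2^a-1).
\]
Then $\es(k)=2^{a-1}$ divides $r$, and $kr=2^{a-1}(2^{a^2}-1)$ has weight $a^2$. Also $P(1)=r+1\le4^a$.

For the second assertion we group digits as in Brauer's construction of short addition chains \cite{Brauer}. We may assume that $K$ has $L\ge4$ binary digits. Put $\rho=\lfloor\frac12\log_2L\rfloor$ and $a=\lceil L/\rho\rceil$, and write $K=K_0+2^aK_1$ with $0\le K_0<2^a$.

In base $2^\rho$ the number $K_1$ has at most $a$ digits. Collecting equal digits gives
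\[
K_1=\sum_{0<v<2^\rho}v\,C_v,\qquad\sum_v\wt(C_v)\le a,
\]
where $C_v$ is the sum of the powers of $2^\rho$ at which the digit $v$ occurs. For each $v$ with $C_v\ne0$, take the factor with
\[
k=2^{a+1-\wt(C_v)}C_v,\qquad r=2^{\wt(C_v)-1}v .
\]
If $K_0>0$, add the factor with $k=1$ and $r=K_0$. The product $P$ is smoothly admissible of degree $n$, and
\[
\log_2P(1)\le a+\sum_v\bigl(\wt(C_v)+\rho\bigr)\le2a+\rho\,2^\rho=O(L/\log L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}\textup{(iii)}]
Let $w=\wt(K)$. Starting from the lowest, divide the ones in the binary expansion of $K$ into consecutive groups of sizes $1,2,4,\dots$, the last possibly incomplete. This writes $K=\sum K_g$, with $0\le g\le\lfloor\log_2w\rfloor$. There are $2^g-1$ ones below group $g$, so
\[
\wt(K_g)\le2^g\le\nu_2(K_g)+1 .
\]
Let $r_g$ be $1$, $2$ or $4$ according as $\wt(K_g)$ is $1$, $2$ or larger. The inequality shows that $k_g=K_g/r_g$ is an integer and that $\et(k_g)=r_g$.

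The resulting $P$ is topologically admissible, and $P(1)\le2\cdot5^{\lfloor\log_2w\rfloor}\le2w^{\log_25}$. The proof of Theorem~\ref{thm:betti}(ii) gives a PL manifold of signature $1$ with $b(M)\le P(1)+1$.
\end{proof}

\appendix
\section{A congruence for the coefficients of the $\LP$-polynomials}

The coefficient of $p_k$ in $\LP_k$ is $s_k=2^{2k}(2^{2k-1}-1)|B_{2k}|/(2k)!$. The first assertion below is the computation of Fowler and Su \cite[\S2]{FS}.

\begin{lemma}\label{lem:coeff}
The number $c_k=s_k/2^{\wt(k)-1}$ is a unit of $\Z_{(2)}$, and
\[
c_{2k}\equiv c_k\pmod{2^{\nu_2(k)+1}} .
\]
\end{lemma}

\begin{proof}
Write $(2k)!=2^{2k-\wt(k)}o_k$ with $o_k$ odd. Then
\[
c_k=(2^{2k-1}-1)\cdot2|B_{2k}|/o_k ,
\]
which is a unit by the von Staudt--Clausen theorem. This also proves the congruence for odd $k$.

Let $k$ be even and put $N=2^{\nu_2(k)+1}$. Carlitz \cite{Carlitz} proved that $2B_m\equiv1\pmod{2^{\nu_2(m)+1}}$ when $4\mid m$; see also \cite{KS}. Both $B_{2k}$ and $B_{4k}$ are negative, and $N$ divides $2^{2k-1}$. Hence $c_k\equiv1/o_k$ and $c_{2k}\equiv1/o_{2k}$ modulo $N$.

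Finally, $o_{2k}/o_k=1\cdot3\cdots(4k-1)$. This product runs through the odd residues modulo $N$ exactly $4k/N$ times, an even number. The product of all units modulo $N$ has square $1$, so $o_{2k}\equiv o_k\pmod N$.
\end{proof}

\end{document}
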